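\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\EE}{\mathcal E}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Op}{\operatorname{Op}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Non-selfadjoint perturbations with vanishing averages in 2 dimensions: overlapping clusters and fixed strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hitrik and Sj\"ostrand computed individual eigenvalues for analytic non-selfadjoint perturbations of a two-dimensional semiclassical operator with periodic flow, when the leading perturbation has zero average. They require the strength $\eps$ to be $\OO(h^\delta)$ and, if the second average is real and $\eps\gtrsim h^{1/2}$, a global dynamical hypothesis. We drop that hypothesis, allow any number of averages to vanish, and let $\eps$ go up to a small constant independent of $h$. Complete asymptotics hold at every height in the spectral band outside an explicit exceptional set and, for the larger values of $\eps$, a further discrete set. An example shows that this last restriction cannot be removed.
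\end{abstract}

\section{Introduction}

In dimension 2 the eigenvalues of an analytic non-selfadjoint semiclassical operator can often be computed one by one, with no assumption of integrability. This was discovered by Melin and Sj\"ostrand \cite{MS}. Hitrik and Sj\"ostrand \cite{HS1,HS2} developed the theory for perturbations $P_\eps$ of a selfadjoint operator with periodic classical flow, and \cite{HS2} treats perturbations whose leading term averages to zero. All results there need $\eps=\OO(h^\delta)$. When the second average is real and $\eps\gtrsim h^{1/2}$, so that the spectral clusters may overlap, they also need a global dynamical hypothesis. These two restrictions are the subject of the present paper.

We work in the setting of \cite{HS2}. Let $M$ be $\R^2$ or a compact analytic Riemannian surface. On $\R^2$, $P_\eps$ is the $h$-Weyl quantization of a symbol $P\sim\sum h^jp_{j,\eps}$, smooth in $\eps$ with values in the holomorphic functions in a tube around $\R^4$ that are $\OO(\mathfrak m)$. Here $\mathfrak m\ge1$ is an order function, and $|p_{0,\eps}|\ge\mathfrak m/C$ near infinity. On a compact surface, $P_\eps$ is a semiclassical differential operator, elliptic for large $|\xi|$, whose coefficients locally have such expansions in bounded holomorphic functions. Write $p_\eps$ for the principal symbol and $p$ for its value at $\eps=0$. We assume that $P_0$ is formally selfadjoint, that $\Sigma=p^{-1}(0)$ is connected with $dp\ne0$ there, and that for small $E$ the $H_p$-flow on $p^{-1}(E)$ has a period $T(E)>0$, analytic in $E$. Averages along this flow are written $\langle\cdot\rangle$.

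Averaging (\cite[Section 3]{HS1}) gives, for any $n$, a polynomial $f=\OO(\eps)$ in $\eps$, with coefficients analytic near $\Sigma$, such that
\begin{equation}\label{av}
p_\eps\circ\exp H_f=p+\eps^ms_m+\dots+\eps^ns_n+\OO(\eps^{n+1}),\qquad H_ps_j=0 .
\end{equation}
We fix such a reduction with $1\le m\le n$ and $s_j$ real for $j<n$, and put $t=\Im s_n$. If $n>m$, put $s=s_m$. If $n=m$, put $s=t$ and assume that $\Re s_m$ is an analytic function of $p$ and $s$. In both cases $s$ is assumed non-constant on $\Sigma$. Sections 3 and 4 of \cite{HS2} concern $(m,n)=(2,2)$ and $(2,3)$.

Fix $0<\delta\le1/(n+1)$ and let $m'=\max(1,m-1)$. We consider two ranges,
\[
{\rm (I)}\quad h^{1-\delta}\le\eps^{m'},\ \ \eps\le h^\delta,\qquad\qquad
{\rm (II)}\quad h^{1-\delta}\le\eps^n,\ \ \eps\le\eps_0,
\]
where $\eps_0>0$ is small and independent of $h$. For $m\le2$ their union is $h^{1-\delta}\le\eps\le\eps_0$. In range (I) we assume that the subprincipal symbol of $P_\eps$ has the form $\eps q_1+\OO(\eps^2)$, and put
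\[
w=\eps^n+\eps h,\quad\theta=\eps^n/w,\quad t_\theta=\theta t+(1-\theta)\Im\langle q_1\rangle,\quad\nu=h/\eps^{m'}.
\]
In range (II) we put $w=\eps^n$, $\theta=1$, $t_1=t$, $\nu=h/\eps^m$. We keep $\theta$ close to a fixed $\theta_0\in[0,1]$, with $\theta_0=1$ in range (II) and whenever $n=m$.

A \emph{leaf} is a connected component of a level set of $s|_\Sigma$. It is \emph{good} if it contains no critical point, so that it is a torus, or if it is a closed $H_p$-orbit at which $s|_\Sigma$ has a transversally nondegenerate extremum. The \emph{mean} of a good leaf is the average of $t_{\theta_0}$ for the probability measure on it invariant under $H_p$ and $H_s$. The remaining leaves are \emph{singular}. By analyticity there are finitely many. For a singular leaf $\Gamma$, let $I(\Gamma)$ be the convex hull of the values of $t_{\theta_0}$ at the critical points in $\Gamma$, and put
\[
\EE=\bigcup_{\Gamma\ {\rm singular}}I(\Gamma).
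\]
In the degenerate case where all leaves are good and have the same mean, $\EE$ consists instead of that mean. If every singular leaf contains only one critical orbit, $\EE$ is finite.

Our main result, Theorem \ref{main}, concerns the rectangles
\begin{equation}\label{rect}
|\Re z|\le1/C,\qquad|\Im z-wF|\le w/C,\qquad F\in\R\setminus\EE .
\end{equation}
Modulo $\OO(h^\infty)$, the spectrum there is a finite union of distorted lattices or half-lattices, one for each good leaf of mean $F$. In range (I) nothing more is assumed. In range (II) we need the \emph{twist condition} that at each of these leaves the mean has nonzero derivative with respect to $s$. It is automatic if $n=m$, and in general fails only for $F$ in a discrete subset of $\R\setminus\EE$. It cannot be dropped: we show that \cite[Theorem 4.4]{HS2}, under its own hypotheses, becomes false for fixed $\eps$.

The closest earlier results for fixed $\eps$ are the following. Sj\"ostrand \cite{Sj} treated a torus when $m=n=1$, and asked about nondegenerate extrema. Theorem \ref{main} includes that case. Hitrik, Sj\"ostrand and V\~u Ng\d{o}c \cite{HSV} treated Diophantine tori of a non-periodic flow, in windows that shrink with $\eps$. From \cite{HSV} we take two ideas: gluing time averages to torus averages in a global weight, and normalizing to high order before solving exactly. Rational tori were studied in \cite{HS4}, with $\eps$ tending to $0$ with $h$. Here, when $n>m$, the real part of \eqref{av} has rational tori in the window, and they cause no exception.

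The levels in $\EE$ are not covered. For $m=n=1$ and $\eps\ll h^{1/2}$, a simple saddle is analysed in \cite{HS3}. For $m=2$, the interval $h\ll\eps\le h^{1-\delta}$ is already treated, with no global dynamical hypothesis, in \cite[Theorems 3.1 and 4.2]{HS2}.

The paper is organized in the following way.

\noindent Section 2 shows how to conjugate $P_\eps$ by non-unitary exponentials while staying in the $C^\infty$ pseudodifferential calculus.

\noindent Section 3 contains the global weight and a formal normal form.

\noindent Section 4 makes the normal form exact in range (II).

\noindent Section 5 determines the eigenvalues.

\noindent Section 6 gives the counterexample.

\noindent Section 7 treats odd imaginary potentials on the sphere, for which $t=0$.

\section{Conjugation by non-unitary exponentials}

Let $\Psi_c$ be the class of compactly microlocalized $h$-pseudodifferential operators of order $0$, with remainders $\OO(h^\infty)$ in operator norm. Let $\Psi$ consist of the uniformly bounded $B$ with $\chi B,B\chi\in\Psi_c$ for all $\chi\in\Psi_c$. \emph{Classical} means that the symbol has an expansion in powers of $h$. We refer to \cite{Zw} for the calculus and Egorov's theorem. Weyl symbols are defined modulo $\OO(h^2)$, and $\frac ih[\Op g,\Op b]$ has symbol $H_gb+\OO(h^2)$. All estimates are uniform in $\eps$. Unless a norm is specified, an estimate of a function holds for every derivative, on compact sets.

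We work with the bounded operator $A=(P_\eps-i)^{-1}\in\Psi$, and with two finite families $Y$, $X$ of selfadjoint operators. On $\R^2$ let $Y=X=(x,hD_x)$. If $M$ is compact, let $x_j$ be the components of an analytic embedding of $M$ in a Euclidean space, let $L_j$ be the symmetric part of the vector field $\frac hi\operatorname{grad}x_j$, and put
\[
R=\Big(1+\sum L_j^2\Big)^{-1},\qquad Y=(x_j,L_j)_j,\qquad X=(R,x_j,\Re(L_jR))_j .
\]
The principal symbols of $Y$ and of $X$ both embed $T^*M$. Denote the second embedding by $\iota:T^*M\to\R^d$. With $D_j=\frac ih\ad Y_j$, set
\[
\|B\|_r=\sum_{k\ge0}\frac{r^k}{k!}\sum_{j_1,\dots,j_k}\|D_{j_1}\cdots D_{j_k}B\| .
\]
Leibniz' rule and convexity in $r$ give
\begin{equation}\label{alg}
\|BB'\|_r\le\|B\|_r\|B'\|_r,\qquad\sum_j\|D_jB\|_{r'}\le\frac{\|B\|_r}{r-r'},\quad r'<r.
\end{equation}
We claim that for some $r_0>0$ and all $r\le r_0$,
\begin{equation}\label{an}
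\|A\|_{r}+\|D_jX_a\|_{r}\le C,\qquad\|[X_a,B]\|_r\le Ch\sum_j\|D_jB\|_r .
\end{equation}
On $\R^2$, $D_j$ differentiates the Weyl symbol. On a compact surface, $D_j$ does not raise the order of a semiclassical differential operator, and acts on its coefficients as a first order analytic differential operator, uniformly in $h$. By Cauchy's inequalities, $P_\eps-i$, $x_j$, $L_j$ and $1+\sum L_j^2$ (only the first is needed on $\R^2$) therefore have bounded norms $\|\cdot\|_r$ between the natural Sobolev spaces, for small $r$. If such an operator $W$ is uniformly invertible, repeated use of $D_jW^{-1}=-W^{-1}(D_jW)W^{-1}$ gives
\[
\|W^{-1}\|_r\le\sum_{k\ge0}\|W^{-1}\|^{k+1}(\|W\|_r-\|W\|)^k,
\]
which is bounded for small $r$. This bounds $A$, $R$, $L_jR$, $RL_j$ and $L_jRL_k$, and proves the first estimate in \eqref{an}. The second follows from
\begin{gather*}
[R,B]=-\sum_jR\big(L_j[L_j,B]+[L_j,B]L_j\big)R,\\
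[L_kR,B]=[L_k,B]R+L_k[R,B].
\end{gather*}

For $g(y)=\int\hat g(\omega)e^{i\omega\cdot y}d\omega$ on $\R^d$, with $\hat g$ rapidly decreasing, put
\[
g(X)=\int\hat g(\omega)e^{i\omega\cdot X}d\omega,\qquad[g]=\int(1+|\omega|)|\hat g(\omega)|\,d\omega .
\]
On $\R^2$ this is the Weyl quantization. In the compact case, solve $\partial_uE=i\omega\cdot XE$ symbolically and apply Duhamel's formula. Each term in the symbol of $e^{i\omega\cdot X}$ is then $e^{i\omega\cdot\iota}$ times a polynomial in $\omega$, and the remainders grow polynomially in $\omega$. So $g(X)$ is classical of order $0$, microlocalized in $\iota^{-1}(\operatorname{supp}g)$, and selfadjoint for real $g$. Its principal symbol is $g\circ\iota$, which we also call $g$.

A function $f$ supported in a fixed compact subset of $T^*M$ is extended to $C_0^\infty(\R^d)$ by means of a tubular neighborhood and a cutoff. By iteration on the symbol, every $G\in\Psi_c$ equals $g(X)+\OO(h^\infty)$ with $g$ bounded in $C_0^\infty$. Let $f^{(r)}$ be obtained by restricting $\hat f$ to $|\omega|\le1/r$. Then
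\begin{equation}\label{cut}
[f^{(r)}]\le C\|f\|_{C^{d+2}},\qquad[f-f^{(r)}]\le C_lr^l\|f\|_{C^{l+d+2}} .
\end{equation}

For $Z=\omega\cdot X$, Duhamel's formula writes $D_{j_1}\cdots D_{j_k}e^{iZ}$ as a sum of integrals, over simplices, of products of unitary operators and derivatives of $Z$. Summing, we get
\[
\|e^{iZ}\|_r\le\exp\Big(r\sum_j\|D_jZ\|_r\Big)\le e^{Cr|\omega|}.
\]
Also $[e^{iZ},B]=i\int_0^1e^{iuZ}[Z,B]e^{i(1-u)Z}du$. If $\hat g$ is supported in $|\omega|\le1/r$, then \eqref{alg} and \eqref{an} give
\[
h^{-1}\|[g(X),B]\|_{r''}\le C[g]\,\|B\|_{r'}/(r'-r''),\qquad r''<r'\le r .
\]
We iterate this $k$ times with steps $r/2k$, use $k^k\le e^kk!$, and obtain the following lemma. On $\R^n$ a similar statement is \cite[Lemma 3]{AR}.

\begin{lemma}\label{lie}
There is $C_0$ such that if $r\le r_0$, $\hat g$ is supported in $|\omega|\le1/r$ and $u=C_0[g]/r\le1/2$, then for $G=g(X)$ and $N\ge1$,
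\[
\Big\|e^{iG/h}Be^{-iG/h}-\sum_{k<N}\frac1{k!}\Big(\frac ih\ad G\Big)^kB\Big\|_{r/2}\le2u^N\|B\|_r .
\]
\end{lemma}

The same proof applies to functions on $T^*M$, with Poisson brackets and sup norms. We write $|b|_r$ for the resulting norm and $e^{H_g}b$ for the sum of the Lie series. For real $g$ this sum is $b\circ\exp H_g$. The Hamilton fields of the symbols of $Y$ span every tangent space, so $\|b\|_{C^l}\le C_lr^{-l}|b|_r$ on compact sets.

Put $\sigma=\delta^2/2$. We say that $B\in\Psi$ \emph{represents} $P_\eps$ if $\|B-A\|\to0$ as $(\eps,h)\to0$, and there is an operator $B'$ similar to $A$ with
\[
\|B-B'\|=\OO(h^\infty),\qquad\|B'\|_{ch^\sigma}=\OO(1)\quad\text{for some }c>0 .
\]
Then $Q=i+B^{-1}$ is defined microlocally on compact sets.

\begin{prop}\label{formal}
If $B$ represents $P_\eps$ and $G\in h^{2\sigma}\Psi_c$, then the asymptotic sum $\sum(\frac ih\ad G)^kB/k!$ represents $P_\eps$. The operator $Q$ is transformed by the same series.
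\end{prop}

\begin{proof}
Write $G=g(X)+\OO(h^\infty)$ and apply Lemma \ref{lie} to $B'$ and $g^{(r)}$, with $r=ch^\sigma$. The remainder is $\OO(h^{\sigma N})$. By \eqref{cut}, the first $N$ terms differ by $\OO(h^\infty)$ in norm from those formed with $B$ and $G$. The last assertion holds because Lie series respect products.
\end{proof}

For fixed $\eps$ we need infinitely many conjugations. We reduce this case to the unitary one by analytic continuation.

\begin{lemma}\label{cont}
Let $\Phi(\tau;h)=\OO(h^{-K})$ be holomorphic for $|\tau|<3$, with values in a Banach space, and suppose that $\Phi\sim\sum h^j\Phi_j(\tau)$ uniformly for real $\tau$. Then the $\Phi_j$ extend to bounded holomorphic functions for $|\tau|<2$, and the expansion holds for $|\tau|\le1$.
\end{lemma}

\begin{proof}
By the two constants theorem there is $\beta>0$ such that a holomorphic function which is $\OO(h^{-K})$ in the disc and $\OO(h^N)$ on its real diameter is $\OO(h^{\beta N-K})$ for $|\tau|\le2$. Let $\sum_{j<N}c_j(\tau;h)u^j$ interpolate $\Phi(\tau;u)$ at $u=h,h/2,\dots,h/N$. Then $h^jc_j=\OO(h^{-K})$, and $h^j(c_j-\Phi_j)=\OO(h^N)$ for real $\tau$. Hence
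\[
c_j(\tau;h)-c_j(\tau;h')=\OO(h^{\beta N-K-j}),\qquad h/2\le h'\le h,\quad|\tau|\le2 .
\]
For $N$ large, $c_j$ thus converges as $h\to0$, which extends $\Phi_j$. Now apply the two constants theorem in $|\tau|<2$ to $\Phi-\sum_{j<N}h^j\Phi_j$, for every $N$.
\end{proof}

\begin{prop}\label{prod}
Let $g_j$, $r_j$, $j\ge1$, be independent of $h$, with $r_j\le r_{j-1}/2$ and $\hat g_j$ supported in $|\omega|\le1/r_j$. Assume that $\sum[g_j]/r_j\to0$ as $\eps\to0$, and that $\int(1+|\omega|)^l|\hat g_j|\le C_l2^{-jl}$ for all $l$. Starting from $B_0=A$ and $a_0=(p_\eps-i)^{-1}$, put
\[
B_j=e^{ig_j(X)/h}B_{j-1}e^{-ig_j(X)/h},\qquad a_j=e^{H_{g_j}}a_{j-1}.
\]
For small $\eps$, $B=\lim B_j$ is a classical element of $\Psi$ with principal symbol $\lim a_j$. Moreover $\|B_J\|_{r_J/2}\le C$ and $\|B-B_J\|\le C\sum_{j>J}[g_j]/r_j$.
\end{prop}

\begin{proof}
Replace $g_j$ by $\Re g_j+\tau\Im g_j$, $|\tau|<3$. Lemma \ref{lie} with $N=1$ gives the two estimates, and shows that the limits $B(\tau)$, $a(\tau)$ are bounded and holomorphic in $\tau$.

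For real $\tau$, run the $j$th generator during a time interval of length $2^{-j}$, with a smooth profile. The infinite product becomes the unitary propagator of a smooth family of selfadjoint classical operators of order $0$. By Egorov's theorem, $B(\tau)\in\Psi$ is classical with principal symbol $a(\tau)$.

Let $\chi,\chi'\in\Psi_c$ be classical cutoffs in a coordinate chart, with $\chi'=1$ near the wave front set of $\chi$. For complex $\tau$, each seminorm of the full symbol of $\chi B(\tau)\chi'$ is bounded by a power of $1/h$, since $B(\tau)$ is bounded. Apply Lemma \ref{cont} to this symbol, and to the operators $\chi B(\tau)(1-\chi')$ and $(1-\chi')B(\tau)\chi$. Then take $\tau=i$.
\end{proof}

\section{The global weight and a formal normal form}

Near a good leaf there are smooth canonical coordinates in which $p$ and $s$ are smooth functions of two actions $\xi=(\xi_1,\xi_2)$, with independent gradients, and the leaf is $\xi=0$. For a torus these are action-angle coordinates in $T^*\mathbf T^2$. For a closed orbit the model is $T^*S^1\times T^*\R$, with $\xi_1$ dual to the angle and $\xi_2=(y^2+\eta^2)/2$. This is the normal form at a nondegenerate elliptic orbit of an integrable system \cite{El,MZ}.

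Write $\Omega(\rho)$ for the set $\max|\xi_j|\le\rho$. The actions generate a torus action on it, with a Fourier decomposition $v=\sum_{k\in\Z^2}v_k$. The average $\bar v=v_0$ is a smooth function of $\xi$ (at a closed orbit, by Whitney's theorem on even functions), and
\[
H_{b(\xi)}v_k=i(k\cdot\nabla b)v_k .
\]
Periodicity gives $\nabla p=2\pi\ell/T(p)$ with a constant $\ell\in\Z^2\setminus0$. If $\ell\cdot k=0$, then $|k\cdot\nabla s|$ and $|k\cdot\nabla s_m|$ are comparable to $|k|$. Since $t_\theta$ has only such modes, near a good leaf we can solve
\begin{equation}\label{coh}
t_\theta-H_s\varphi=\bar t_\theta,\qquad H_p\varphi=0 .
\end{equation}

Near a singular leaf $\Gamma$ we use instead
\[
\varphi=-\int_0^{u_0}(1-u/u_0)\,t_\theta\circ\exp(uH_s)\,du .
\]
Then $H_p\varphi=0$, and $t_\theta-H_s\varphi$ is the average of $t_\theta$ along the $H_s$-flow over the time $u_0$. In the quotient of $\Gamma$ by the $H_p$-flow, the non-critical points form a one-dimensional manifold on which $H_s$ has no zeros. It has no compact component, because $\Gamma$ is connected and contains a critical point. So none of these points is recurrent, and every invariant probability measure is carried by the critical points. Limits of time averages are integrals against such measures. Hence, for $u_0$ large, the values of $t_{\theta_0}-H_s\varphi$ on $\Gamma$ lie in any prescribed neighborhood of $I(\Gamma)$.

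Fix $F\notin\EE$. Give each good leaf the sign ($+$, $-$ or $0$) of its mean minus $F$, and each singular leaf the sign of $I(\Gamma)-F$. Every leaf has arbitrarily small neighborhoods in $\Sigma$ that are unions of leaves. In such a neighborhood, $t_{\theta_0}-H_s\varphi-F$ has at each point the sign of the leaf through that point. Near a good leaf this is \eqref{coh}. Near a singular leaf the function has one strict sign, and we integrate it against an invariant measure on each nearby leaf.

It follows that the leaves of mean $F$ stay away from the singular ones, locally uniformly in $F$. Near a good leaf the mean is an analytic function of $s$. At a closed orbit this follows from the analytic Morse lemma on a transversal disc. If there were infinitely many leaves of mean $F$, the union of the leaves near which the mean is identically $F$ would be nonempty, open and closed. This is the degenerate case in the definition of $\EE$. So the leaves of mean $F$ form a finite family $\Lambda_1,\dots,\Lambda_L$, possibly empty. For the same reason, the values of $F$ where the twist condition fails are discrete in $\R\setminus\EE$.

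Now glue the functions $\varphi$ by a finite nonnegative partition of unity whose elements are locally functions of $(p,s)$, using only \eqref{coh} near each $\Lambda_l$. The partition is annihilated by $H_p$ and $H_s$, and convex combinations preserve signs. We have proved:

\begin{prop}\label{weight}
There is a real smooth function $\varphi_\theta$ near $\Sigma$, affine in $\theta$, with $H_p\varphi_\theta=0$, such that $\tilde t_\theta=t_\theta-H_s\varphi_\theta$ equals $\bar t_\theta$ near each $\Lambda_l$, and $\tilde t_{\theta_0}\ne F$ on $\Sigma\setminus\bigcup\Lambda_l$.
\end{prop}

When $n=m$ no weight is needed, and we set $\tilde t_\theta=t$. Let $V=\{|p|\le c\}$ be a shell near which all these functions are defined. From now on $\Omega(\rho)\subset V$ is the union of the corresponding neighborhoods of the $\Lambda_l$. The number $\rho$ will be decreased finitely many times without comment.

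In the rest of this section $e^{H_g}$ denotes an asymptotic sum of the Lie series. We shall use linear operators $\LL$, uniformly bounded on $C^\infty(\Omega(2\rho))$, such that for some $b_0(\xi)=p+\OO(\eps^m)$ and a small parameter $\kappa$,
\begin{equation}\label{hom}
H_{b_0}\LL v=\eps^m(v-\bar v+\OO(\kappa))\qquad\text{when }v=\OO(1).
\end{equation}
One choice, with $b_0=p+\eps^ms_m$ and $\kappa=\eps^\delta$, is
\begin{equation}\label{L1}
\LL v=\sum_{\ell\cdot k\ne0}\frac{\eps^mv_k}{ik\cdot\nabla p}+\sum_{\ell\cdot k=0,\ k\ne0}\frac{v_k}{ik\cdot\nabla s_m}.
\end{equation}

\begin{lemma}\label{norm}
Assume \eqref{hom}, and let $\mu=\OO(\kappa)$. Let $b$ be bounded in $C^\infty(V)$, with $b-b_0=\OO(\eps^m\kappa)$ and $b-\bar b=\OO(\eps^m\mu)$ in $\Omega(2\rho)$. There is $g=\OO(\mu)$, supported in $\Omega(2\rho)$, such that $e^{H_g}b=b+\OO(\eps^m\mu)$ in $V$, and $e^{H_g}b$ is a function of $\xi$ modulo $\OO(\kappa^\infty)$ in $\Omega(\rho)$. If $b$ and $\LL$ are real, so is $g$. If $h^2=\OO(\eps^m\kappa)$, the same holds for Weyl symbols in the model, with $\frac ih\ad\Op g$ in place of $H_g$.
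\end{lemma}

\begin{proof}
For either bracket, $H_{\LL v}b=-\eps^m(v-\bar v+\OO(\kappa))$ when $v=\OO(1)$. Suppose that $g=\LL v'$ with $v'=\OO(\mu)$, and that $e^{H_g}b$ minus its average is $\eps^mv$ with $v=\OO(\mu\kappa^j)$. For $j=0$ this holds with $g=0$. Replacing $g$ by $g+\LL v$ adds $H_{\LL v}b$, together with terms containing at least two brackets, one of them with $\LL v$. In those terms the innermost bracket supplies a factor $\eps^m$, so they are $\OO(\eps^m\mu^2\kappa^j)$. Thus $j$ has increased by one.

Take an asymptotic sum of the successive $v$, apply $\LL$, and multiply by a cutoff $\chi(\xi)$. Since $\chi$ Poisson commutes with $b_0$, the resulting $g$ satisfies $H_gb=\OO(\eps^m\mu)$ everywhere.
\end{proof}

We now normalize $p^\flat=p_\eps+\eps hq_1$. In range (II) all terms containing $q_1$ are to be omitted. In range (I) we shall use that
\begin{equation}\label{sizes}
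\eps h\le\eps^{m+\delta},\qquad\eps^2h+h^2=\OO(\eps^\delta w).
\end{equation}
There are four generators, all cut off outside a neighborhood of $V$.

First let $f_1=f+\eps hf'$, with $f$ from \eqref{av} and $H_pf'=q_1-\langle q_1\rangle$. Then
\[
e^{H_{f_1}}p^\flat=p+\eps^ms_m+\dots+\eps^ns_n+\eps h\langle q_1\rangle+\OO(\eps w).
\]
This is $p+\eps^m(s_m+\OO(\eps^\delta))$, and its imaginary part is $w(t_\theta+\OO(\eps))$.

If $n=m$, take $f_2=f_3=0$. If $n>m$, apply Lemma \ref{norm} to the real part, with \eqref{L1} and $\mu=\eps^\delta$. This gives a real $f_2$ which makes the real part a function of $\xi$ in $\Omega(\rho)$, modulo $\OO(\eps^\infty)$, and changes the imaginary part by $\OO(\eps^\delta w)$. Then take $f_3=i\eps^{-m}w\varphi_\theta=\OO(\eps^\delta)$. Since $H_p\varphi_\theta=0$, its effect is to add $-iwH_s\varphi_\theta+\OO(\eps^\delta w)$.

In both cases the symbol now differs from its average by $\OO(\eps^\delta w)$ in $\Omega(\rho)$. Lemma \ref{norm} with $\mu=\eps^{\delta-m}w$ gives $f_4$, and we arrive at the following result.

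\begin{prop}\label{cl}
There are $f_1,\dots,f_4=\OO(\eps^\delta)$ in $C_0^\infty(T^*M)$, independent of $h$ in range {\rm(II)}, such that $b=e^{H_{f_4}}\cdots e^{H_{f_1}}p^\flat$ satisfies
\begin{equation}\label{shape}
b=p+\eps^m(s_m+\OO(\eps^\delta)),\qquad\Im b=w(\tilde t_\theta+\OO(\eps^\delta))\quad\text{in }V,
\end{equation}
and $b=\bar b+\OO(\eps^\infty)$ in $\Omega(2\rho)$.
\end{prop}

\section{An exact normal form under the twist condition}

In range (II) an error $\OO(\eps^\infty)$ is no longer negligible. Assume the twist condition, so that $\nabla p$ and $\nabla\bar t$ are independent in $\Omega(2\rho)$. By \eqref{shape},
\[
|k\cdot\nabla\Re\bar b|+\eps^{-n}|k\cdot\nabla\Im\bar b|\ge|k|/C,
\]
and therefore
\begin{equation}\label{div}
|k\cdot\nabla\bar b|\ge\eps^n|k|/C,\qquad k\in\Z^2 .
\end{equation}
We remove the error by a Newton iteration with smoothing, in the manner of Moser \cite{Mo}. The generators are chosen to fit Proposition \ref{prod}, whose notation we use.

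For $j\le4$ let $r_j=2^{-j}\eps^\sigma$ and $g_j=f_j^{(r_j)}$. Let $g_5=0$, $r_5=\eps^{4n}$, and $r_{j+1}=r_j^{3/2}$ for $j\ge5$. In the first four steps $g_j=f_j+\OO(\eps^\infty)$, and the remainder in Lemma \ref{lie} is $\OO(\eps^{N(\delta-\sigma)-l\sigma})$ in $C^l$. Hence
\[
a_5=(b-i)^{-1}+\OO(\eps^\infty)\quad\text{in }V,
\]
and $\bar a_5$ satisfies \eqref{div}. Put $\rho_5=2\rho$, $\rho_{j+1}=\rho_j-r_j$, and $e_j=\sup_{\Omega(\rho_j)}|a_j-\bar a_j|$. Assume inductively, with $N_0$ to be chosen, that
\begin{equation}\label{ind}
e_j\le r_j^{N_0},\qquad|a_i-a_{i-1}|_{r_i/2}\le r_i^3\quad(5<i\le j).
\end{equation}

Write $r=r_j$ and $v=a_j-\bar a_j$. The constants below do not depend on $j$ or $\eps$. From \eqref{ind},
\[
|a_j|_{r/2}\le C,\qquad\|a_j\|_{C^{l+2}}\le C_lr^{-l},\qquad\|a_j-a_5\|_{C^2}\le Cr_6\ll\eps^n .
\]
As a function on phase space, $\nabla\bar a_j$ is controlled in $C^l$ by $\|a_j\|_{C^{l+2}}$. At a closed orbit this follows from $\partial_{\xi_2}\bar a_j=y^{-1}\partial_y\bar a_j$. So $\bar a_j$ satisfies \eqref{div}, and on $\Omega(\rho_j)$,
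\[
\|(k\cdot\nabla\bar a_j)^{-1}\|_{C^l}\le C_l\eps^{-n(l+1)}r^{-l},\qquad\|v\|_{C^l}\le C_le_j^{7/8}r^{-l}.
\]
The second bound is interpolation between $C^0$ and $C^{8l}$. Let $\chi(\xi)$ be supported in $\Omega(\rho_j)$ and equal to $1$ on $\Omega(\rho_{j+1})$, with $\|\chi\|_{C^l}\le C_lr^{-l}$. Put
\[
\gamma=\chi\sum_{k\ne0}\frac{v_k}{ik\cdot\nabla\bar a_j},\qquad g_{j+1}=\gamma^{(r_{j+1})}.
\]
Since $\|v_k\|_{C^l}\le C_l|k|^{-3}\|v\|_{C^{l+3}}$ and $\eps^{-n}\le r^{-1/4}$, we get
\[
\|\gamma\|_{C^l}\le C_le_j^{7/8}r^{-5l/4-4}.
\]
As $5/4<3/2$, \eqref{cut} gives $[\gamma-g_{j+1}]=\OO(r^\infty)$, and also $[g_{j+1}]\le e_j^{7/8}r^{-K}$ for a fixed $K$. On $\Omega(\rho_{j+1})$ we have $H_\gamma\bar a_j=-v$. Lemma \ref{lie} with $N=2$ then gives, in the sup norm there,
\[
a_{j+1}=\bar a_j+H_\gamma v+\OO\big([g_{j+1}]^2r_{j+1}^{-2}\big)+\OO(r^\infty).
\]
After increasing $K$, it follows that
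\[
e_{j+1}\le r_j^{-K}e_j^{7/4}+\OO(r_j^\infty).
\]

Take $N_0=4K+8$. For small $\eps$, Lemma \ref{lie} with $N=1$ gives the second part of \eqref{ind} for $i=j+1$. The numbers $u_j=e_jr_j^{-N_0}$ satisfy
\[
u_5\le r_5^{N(r_5)},\qquad u_{j+1}\le\max\big(u_j^{7/4},\,r_j^{N(r_j)}\big),
\]
where $N(r)$ is a fixed function tending to $\infty$ as $r\to0$. For small $\eps$ we have $N(r)\ge1$ when $r\le r_5$, so $u_{j+1}\le1$ and the induction closes. Moreover
\[
u_{j+1}\le\max_{5\le i\le j}r_j^{N(r_i)(7/6)^{j-i}}.
\]
When $r_j$ is small, either $r_i$ is small or $j-i$ is large. Hence $e_j=\OO(r_j^\infty)$ and $[g_j]=\OO(r_j^\infty)$, uniformly in $j\ge5$ and $\eps$.

Proposition \ref{prod} now applies. The limit of the $a_j$ is $a_5+\OO(\eps^\infty)$, and in $\Omega(\rho)$ it is exactly a function of $\xi$. Let $J$ be the last index with $r_J\ge h^\sigma/16$. Then $J\ge4$, because $\eps\ge h$, and so $\|B-B_J\|=\OO(h^\infty)$. Taking $B'=B_J$, we obtain:

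\begin{prop}\label{exact}
In range {\rm(II)}, under the twist condition, $P_\eps$ is represented by a classical operator $B$ for which the principal symbol of $Q$ is $b+\OO(\eps^\infty)$ in $V$, and is a function $\hat p(\xi,\eps)$ in $\Omega(\rho)$.
\end{prop}

For the lower order terms we need that the exact solution operator
\begin{equation}\label{L2}
\LL v=\eps^m\sum_{k\ne0}\frac{v_k}{ik\cdot\nabla\hat p}
\end{equation}
of \eqref{hom}, with $b_0=\hat p$, is bounded on $C^\infty$ uniformly in $\eps$. If $\ell\cdot k=0$, then $\eps^{-m}k\cdot\nabla\hat p=k\cdot\nabla s_m+\OO(\eps^\delta|k|)$, whose inverse is bounded with all derivatives. If $\ell\cdot k\ne0$ and $|k|\le c\eps^{-m}$ with $c$ small, then $|k\cdot\nabla\hat p|\ge1/C$. For larger $k$, \eqref{div} gives $|k\cdot\nabla\hat p|\ge|k|^{-n}/C$. So every derivative of the multiplier in \eqref{L2} grows at most polynomially in $k$, uniformly in $\eps$, as required.

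\section{Spectral asymptotics}

The local coordinates are quantized as in \cite[Section 2]{HS1}; see \cite[Sections 2, 3]{HHS} for the smooth case. Near each $\Lambda_l$ there is a microlocally unitary Fourier integral operator, defined on Floquet periodic functions in the model, which transports Weyl symbols modulo $\OO(h^2)$. On these functions the quantized actions $\hat\xi=(\Op\xi_1,\Op\xi_2)$ have the simple joint eigenvalues
\begin{equation}\label{latt}
\xi_l(k)=h\Big(k-\frac{\alpha_l}4\Big)-\frac{S_l}{2\pi}.
\end{equation}
For a torus, $k\in\Z^2$, and $S_l$, $\alpha_l$ are the actions and Maslov indices of the basic cycles. For a closed orbit, $k\in\Z\times\Z_{\ge0}$, and the second component of \eqref{latt} is $h(k_2+\frac12)$.

In range (I), apply Proposition \ref{formal} four times, starting from $A$, with $G=\Op f_j$. The resulting $Q$ has symbol $b+\OO(\eps^2h+h^2)=b+\OO(\eps^\delta w)$, by \eqref{sizes}. Then use the operator version of Lemma \ref{norm}, with \eqref{L1} and $\mu=\eps^{\delta-m}w$. In range (II), start from Proposition \ref{exact}, and use that lemma with \eqref{L2} and $\kappa=\mu=\nu$.

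In both cases the last generator is $\OO(h^{2\sigma})$, so Proposition \ref{formal} applies to it, and it changes $Q$ by $\OO(\eps^\delta w)$. We have found a representative $B$ of $P_\eps$ such that
\begin{equation}\label{imQ}
w^{-1}\Im Q\ \text{ has symbol }\ \tilde t_\theta+\OO(\eps^\delta)\ \text{ in }V,
\end{equation}
and the full symbol of $Q$ in the model is a function of $\xi$ modulo $\OO(h^\infty)$. An operator $\psi(\hat\xi)$ has an invariant Weyl symbol $\psi(\xi)+\OO(h^2)$. Hence, by iteration, $Q=\widehat P_l(\hat\xi,\eps;h)$ microlocally in the $l$th component of $\Omega(2\rho)$.

These constructions also give an expansion of $\eps^{-m}(\widehat P_l-p)$ in powers of $\nu$. In range (II), $h=\eps^m\nu$, the operator in Proposition \ref{exact} is classical, and each step of Lemma \ref{norm} gains a factor $\nu$. In range (I), the quantities $h$, $\eps^{1-m}h$, $\eps^{-m}h^2$ and $f_3$ are polynomials in $(\eps,\nu)$. All symbols are then asymptotic power series in $(\eps,\nu)$, and each step raises the order.

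Consider the joint eigenfunctions of $\hat\xi$ with $|\xi_l(k)|_\infty\le\rho$, transported to $M$. There are $\OO(h^{-2})$ of them, so a change of size $\OO(h^\infty)$ makes them orthonormal. They are quasimodes of both $B$ and $B^*$. If $\Pi$ is the orthogonal projection on their span, it follows that
\begin{equation}\label{split}
B=B^{(1)}\oplus B^{(2)}+\OO(h^\infty)\quad\text{on }\operatorname{Ran}\Pi\oplus\ker\Pi,
\end{equation}
where $B^{(1)}$ is diagonal with entries $(\widehat P_l(\xi_l(k),\eps;h)-i)^{-1}$. We shall show that
\begin{equation}\label{res}
\|(B^{(2)}-\zeta)^{-1}\|=\OO(1/w),\qquad\zeta=(z-i)^{-1},
\end{equation}
when $z$ satisfies \eqref{rect}, $|\theta-\theta_0|\le1/C$, and $C$ is large.

Suppose first that $K\in\Psi$ vanishes microlocally in a fixed neighborhood of $\Sigma$. Take $\chi\ge0$ supported there and positive on $\Sigma$. Then $(P_\eps-i\Op\chi-i)^{-1}=A+K_0$, with $K_0\in\Psi_c$ microlocalized in $\operatorname{supp}\chi$. Since $p-i\chi$ is elliptic, $A+K_0-\zeta$ is uniformly invertible for small $z$. So is $B+K_0-\zeta$, as $\|B-A\|$ is small. A microlocal parametrix shows that $(B+K_0-\zeta)^{-1}K_0$ is microlocalized in $\operatorname{supp}\chi$. Therefore
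\begin{equation}\label{ell}
\|Ku\|\le\OO(1)\|(B-\zeta)u\|+\OO(h^\infty)\|u\| .
\end{equation}
Next let $u\in\ker\Pi$. If $K$ is microlocalized in the interior of $\Omega(\rho)$, inserting a cutoff $\chi(\hat\xi)$ gives $Ku=\OO(h^\infty)\|u\|$. So for such $u$, \eqref{ell} holds whenever $K$ vanishes microlocally near $\Sigma'=\Sigma\setminus\operatorname{int}\Omega(\rho/2)$.

By Proposition \ref{weight}, $\Sigma'$ is the disjoint union of compact sets $\Sigma_\pm$ on which $\pm(\tilde t_{\theta_0}-F)>0$. Choose $\psi_\pm\in\Psi_c$ equal to $1$ near $\Sigma_\pm$, and microlocalized in the part of $V$ where $\pm(\tilde t_{\theta_0}-F)\ge c>0$. Then \eqref{ell} applies to $1-\psi_+-\psi_-$ and to $[Q,\psi_\pm]$. Microlocally $Q-z=-(z-i)(Q-i)(B-\zeta)$, so $\|(Q-z)\psi_\pm u\|$ is also bounded by the right side of \eqref{ell}. On the other hand, \eqref{imQ} and G\aa rding's inequality give
\[
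\pm\Im\big((Q-z)\psi_\pm u\,|\,\psi_\pm u\big)\ge\tfrac12cw\|\psi_\pm u\|^2-\OO(h^\infty)\|u\|^2 .
\]
Adding the three pieces of $u$, and using $w\ge h^2$ and \eqref{split}, we get $\|u\|\le\OO(1/w)\|(B^{(2)}-\zeta)u\|$. The same argument applies to the adjoint, and \eqref{res} follows.

By \eqref{split}, $A$ is similar to $B^{(1)}\oplus B^{(2)}+W$ with $\|W\|\le\beta_h$, where $0<\beta_h=\OO(h^\infty)$. Draw discs of radius $2\beta_h$ around the eigenvalues of $B^{(1)}$. For $\zeta$ as in \eqref{res} and outside these discs, $B^{(1)}\oplus B^{(2)}+\tau W-\zeta$ is invertible for $0\le\tau\le1$. Each component of the union of the discs has diameter $\OO(h^\infty)$. For those in the region considered, the rank of the Riesz projection is independent of $\tau$. Finally, $z\mapsto\zeta$ takes the eigenvalues of $P_\eps$ to those of $A$, with their algebraic multiplicities.

We say that the eigenvalues in a set are \emph{given modulo $\OO(h^\infty)$} by a family of numbers if there is a partial bijection between the eigenvalues, repeated according to algebraic multiplicity, and the family, which moves points by $\OO(h^\infty)$ and includes every member of either that lies in the set. After doubling $C$, we have proved our main result.

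\begin{theo}\label{main}
Let $P_\eps$ satisfy the assumptions of the introduction. Let $F\in\R\setminus\EE$, and let $\Lambda_1,\dots,\Lambda_L$, $L\ge0$, be the good leaves of mean $F$. There are $\rho,C,\eps_0,h_0>0$ such that the following holds for $h\le h_0$, in each of the two cases
\begin{itemize}
\item $\eps$ is in range {\rm(I)} and $|\theta-\theta_0|\le1/C$;
\item $\eps$ is in range {\rm(II)} and every $\Lambda_l$ satisfies the twist condition.
\end{itemize}
The eigenvalues of $P_\eps$ in the rectangle \eqref{rect} are given modulo $\OO(h^\infty)$, uniformly in $\eps$, by
\[
\widehat P_l(\xi_l(k),\eps;h),\qquad1\le l\le L,\quad|\xi_l(k)|_\infty\le\rho,
\]
with $\xi_l(k)$ as in \eqref{latt}. Here
\[
\widehat P_l\sim p(\xi)+\eps^m\sum_{j\ge0}\nu^jc_{l,j}(\xi,\eps),\qquad c_{l,0}=s_m(\xi)+\OO(\eps),
\]
the $c_{l,j}$ are bounded in $C^\infty$ uniformly in $\eps$, and $\Im\widehat P_l=w(\bar t_\theta+\OO(\eps^\delta))$.
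\end{theo}

\noindent\emph{Remark.} The global hypothesis of \cite[Theorem 4.4]{HS2} says that one torus divides $\Sigma$ into two parts, on which the long time averages of $t$ along $H_s$ lie respectively above and below its mean $F$. At a critical orbit such an average is the value of $t$, and every other leaf lies on one side of the torus. So the hypothesis implies $F\notin\EE$ and $L=1$. The two hypotheses of \cite[Theorem 4.5]{HS2} imply the same for every $\theta_0$. Both theorems are thus contained in the first case, except that we obtain smooth rather than holomorphic coefficients. No assumption on minimal periods or on connectedness of the level sets of $s$ is needed.

\medskip
\noindent\emph{Remark.} Suppose that $s|_\Sigma$ has just two critical orbits, both nondegenerate, and that the mean is not constant. Then $\EE$ is empty. The G\aa rding argument above, with $\Pi=0$, shows that eigenvalues near $0$ satisfy $\Im z=\OO(w)$. Finitely many rectangles therefore describe the whole spectrum near $0$ in range (I), and also in range (II) if the twist condition holds everywhere.

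\section{An example without twist}

On $T^*\R^2$ let $z_j=(x_j+i\xi_j)/\sqrt2$, and put
\[
p=|z_1|^2+|z_2|^2-1,\qquad\eta=|z_2|^2-\tfrac12,\qquad E=p+\eps^2\eta .
\]
Let $\eps_N=N^{-1/2}$, and let $\chi_N(\eps)$ be real cutoffs with disjoint supports and $\chi_N(\eps_N)=1$. Let $P_\eps$ be the Weyl quantization of
\[
p_\eps=E+ie^{-E}\Big(\eps^3\eta^3+\sum_Nc_N\chi_N(\eps)\Re(z_1^{N+1}\bar z_2^{\,N})\Big).
\]
If the $c_N>0$ decrease fast enough, this family is smooth in $\eps$ and the sum is flat at $\eps=0$. We have $(m,n)=(2,3)$, $s=\eta$, and $t=\eta^3$ on $\Sigma$. The torus $p=\eta=0$ satisfies all the hypotheses of \cite[Theorem 4.4]{HS2}, including the global one, but not the twist condition.

Fix $\eps=\eps_N$. The quadratic function $E=\Re p_\eps$ has frequencies $(1,1+1/N)$, so it Poisson commutes with $\Im p_\eps$. Hence $\Re P_\eps$ commutes exactly with the bounded operator $\Im P_\eps$. Compute the traces of $\chi(\Re P_\eps)(\Im P_\eps)^j$ for $\chi\in C_0^\infty$. They show that $(2\pi h)^2$ times the eigenvalue counting measure converges, as $h\to0$, to the image of the symplectic volume under $p_\eps$.

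Disintegrate this image with respect to $\Re z$. The conditional measures depend continuously on $\Re z$. The one at $\Re z=0$, call it $\mu_N$, is a multiple of the image of $d\eta\,dy$, $y\in S^1$, under
\[
\eps^3\eta^3+c_Na(\eta)\cos y,\qquad a(\eta)=\big(\tfrac12-(1+\tfrac1N)\eta\big)^{\frac{N+1}2}\big(\tfrac12+\eta\big)^{\frac N2}.
\]
Here $a'(0)/a(0)=-2-1/N$. For $N$ large and $c_N$ small, the values in $[-2\eps^4,2\eps^4]$ are taken only where $|\eta|\le1/4$. The critical points there are given by $y=0$, $3\eps^3\eta^2=-c_Na'(\eta)$. They are a nondegenerate maximum and a nondegenerate saddle, with values in $(-\eps^4,\eps^4)$. So $\mu_N$ has an unbounded density on $[-\eps^4,\eps^4]$, while $\mu_N(I)=\OO(|I|\log(1/|I|))$ for short intervals $I$ meeting it.

Suppose that the eigenvalues in \eqref{rect}, with $F=0$ and $C$ large, were given by $\hat p(\xi(k))+o(1)$, with a smooth leading symbol $\hat p$ as in Theorem \ref{main}. For large $N$, $\mu_N$ would then be, near $[-\eps^4,\eps^4]$, the image under $\Im\hat p$ of a smooth positive density on the curve $\Re\hat p=0$. If this function of one variable has no critical value in $[-\eps^4,\eps^4]$, the image has a bounded density there. If it has one, then $\mu_N(I)\ge c|I|^{1/2}$ for short intervals centered at that value. Both cases are impossible. This proves:

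\begin{theo}
There is a family $P_\eps$ satisfying all the assumptions of {\rm\cite[Theorem 4.4]{HS2}}, and a sequence $\eps_N\to0$, with the following property. Whatever the constant $C$, the conclusion of Theorem \ref{main} for $F=0$ fails as $h\to0$ with $\eps=\eps_N$ fixed, for all large $N$. It fails even with the error $o(1)$ in place of $\OO(h^\infty)$.
\end{theo}

\section{Odd imaginary potentials on the 2-sphere}

Let $P_\eps=-h^2\Delta-1+i\eps q$ on $S^2$, with $q$ real, analytic and odd. Here $t=0$, so the global hypothesis of \cite{HS2} fails and the spectrum lies at an exceptional level. For $q=x_1$, \cite[Theorem 6.2]{HS2} describes it when $\eps\ll h^{1/2}$, with the bound $\Im z=\OO(\eps h)$. Proposition \ref{formal} lets us treat all $0\le\eps\le h^\delta$.

Let $\mathcal N=(-\Delta+\frac14)^{1/2}-\frac12$ and $I=h(\mathcal N+\frac12)$. Then $P_0=I^2-1-h^2/4$, the group $e^{i\tau\mathcal N}$ is $2\pi$-periodic, and $J=e^{i\pi\mathcal N}$ is the antipodal map. Let $W\in\Psi_c$ be selfadjoint and microlocalized in $|p|<1$. Put $W(\tau)=e^{i\tau\mathcal N}We^{-i\tau\mathcal N}$, and let $\langle W\rangle$ be its mean. By ellipticity of $I$ we can solve
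\[
IG+GI=\frac1{2\pi}\int_0^{2\pi}\tau W(\tau)\,d\tau
\]
modulo $\OO(h^\infty)$, with $G\in\Psi_c$ selfadjoint and of the same parity under $J$ as $W$. Then $\frac ih[G,P_0]=\langle W\rangle-W+\OO(h^\infty)$.

Take a real $\chi\in C_0^\infty(-1,1)$ equal to $1$ near $[-\frac12,\frac12]$, and a formal parameter $\lambda$. By induction we find $G(\lambda)=\sum_{j\ge1}\lambda^jG_j$ such that
\[
e^{\frac ih\ad G(\lambda)}\big(P_0+\lambda\chi(P_0)q\chi(P_0)\big)=P_0+\sum_{j\ge1}\lambda^jS_j,\qquad[\mathcal N,S_j]=0,
\]
where $G_j$ and $S_j$ are selfadjoint and have parity $(-1)^j$. Since $S_j$ commutes with $J$, it vanishes for odd $j$. Setting $\lambda=i\eps$ therefore gives a selfadjoint operator $P_0+\eps^2S$, where
\[
S\sim\sum_{j\ge1}(-1)^j\eps^{2j-2}S_{2j}.
\]
Its symbol is $s_2+\OO(\eps^2+h)$ in $|p|\le\frac12$, where $s_2=-\frac12\langle H_gq\rangle$ and $H_pg=q$.

By Proposition \ref{formal}, $P_\eps$ has a representative $B$ equal to $(P_0+\eps^2S-i)^{-1}$ microlocally near $|p|\le\frac12$. So \eqref{split} holds with $\Pi=1_{[-1/2,1/2]}(P_0)$ and $B^{(1)}$ normal. Since $B=(P_0-i)^{-1}+o(1)$, the operator $B^{(2)}-\zeta$ is uniformly invertible for $|z|\le1/3$. The eigenvalues can now be matched as in Section 5.

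Suppose finally that $\eps\le ch^{1/2}$, with $c$ small. We use an argument with a definite form; compare \cite{CGS} for the harmonic oscillator. For all $\eps'\le\eps$, the eigenvalues of $P_{\eps'}$ in $|z|\le0.3$ lie within $h/4$ of those of $P_0$, which are more than $h$ apart. The Riesz projection of each cluster is thus continuous in $\eps'$. Since $JP_{\eps'}J=P_{\eps'}^*$, the Hermitian form $(Ju|v)$ is nondegenerate on its range. It is definite for $\eps'=0$, hence for $\eps'=\eps$, and $P_\eps$ is symmetric for it. We conclude:

\begin{theo}
Let $q$ be real, analytic and odd on $S^2$, and let $0\le\eps\le h^\delta$. The eigenvalues of $-h^2\Delta-1+i\eps q$ in $|z|\le1/4$ are given modulo $\OO(h^\infty)$ by those of the selfadjoint operator $-h^2\Delta-1+\eps^2S$, where $S$ commutes with $\Delta$ and has symbol $s_2+\OO(\eps^2+h)$ in $|p|\le1/2$. In particular $\Im z=\OO(h^\infty)$. If in addition $\eps\le ch^{1/2}$, with $c>0$ and $h$ small enough, these eigenvalues are real and semisimple.
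\end{theo}

\end{document}
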